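# A Short Proof that Limit-Sure and Almost-Sure Weak Synchronization Coincide in Markov Decision Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A strategy in a Markov decision process (MDP) determines a sequence of distributions over states. It is weakly $p$-synchronizing if a target set carries mass at least $p$ at infinitely many steps. Doyen, Massart, and Shirmohammadi proved that if every $p<1$ is achieved by some strategy, then one strategy achieves all $p<1$. We give a short proof of this theorem, which consists of choosing a minimal target and applying two elementary lemmas. We also derive their complexity classification: in all three winning modes, eventually and weakly synchronizing are PSPACE-complete, and always and strongly synchronizing are PTIME-complete. A single reduction gives all the PSPACE lower bounds.

## 1. Introduction

An MDP describes a system whose moves depend both on a controller and on chance. Classical objectives are properties of the path taken by the system. If the MDP models each member of a large population, one asks instead what fraction of the population occupies each state at each step. Synchronizing objectives require this fraction to be concentrated in a target: at all steps (*always*), at some step (*eventually*), at infinitely many steps (*weakly*), or from some step on (*strongly*).

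There are three ways to win. In the *sure* mode the mass in the target is exactly $1$. In the *almost-sure* mode one strategy meets every error bound $\varepsilon>0$. In the *limit-sure* mode the strategy may depend on $\varepsilon$.

Doyen, Massart, and Shirmohammadi [5] determined the complexity of all these problems. Their main structural result [5, Theorem 7] is that limit-sure and almost-sure winning coincide for weakly synchronizing, although they differ for eventually synchronizing. The difficulty is that a nearly successful synchronization leaves some mass behind. This mass must be recovered later, and it may be out of phase with the rest.

**Contribution.**

- *Expressiveness.* We reprove that theorem for all MDPs, initial distributions, and targets (Theorem 1). To a target $S$ we attach a set $W$ of states from which almost all the mass can be gathered in $S$ while the remainder stays in $W$. Any strategy that nearly synchronizes in $S$ infinitely often also does so in $S\cap W$. Hence a *minimal* winning target satisfies $S\subseteq W$, and the gathering can be repeated forever. The whole proof consists of Lemmas 1–3 and Section 4.1. Its only external ingredient is the existence of optimal strategies for ordinary reachability.

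- *Complexity.* We derive the classification in Table 1 (Theorems 2 and 3), and all the winning strategies we construct are pure. We do not revisit the memory bounds of [5], or its auxiliary objective "with exact support", which our proofs do not need.

| | Always | Eventually | Weakly | Strongly |
|---|---|---|---|---|
| Sure, almost-sure, limit-sure | PTIME-C | PSPACE-C | PSPACE-C | PTIME-C |

*Table 1. Complexity of deciding whether an initial distribution is winning.*

**Related works.** Theorem 1 is due to [4, 5], and we know of no proof by another route. The proof in [5] first solves limit-sure eventually synchronizing. It then removes the "vanishing" states of a family of strategies, defined by an iterated limit inferior, and shows that the remaining target can be synchronized back into itself. Finally it develops a calculus of shifts to realign the leftover mass. Here the choice of a minimal target replaces these steps.

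We keep three ideas from [5]: the periodic part of the predecessor sequence, reachability with a modular step counter, and playing in rounds with decreasing error. Estimates like our Lemma 2 occur in the proof of [5, Lemma 11] and in the work of Doyen and van den Bogaard [6], who derive explicit error bounds from the characterizations in [5]. Doyen [3] extends the sure and almost-sure modes to stochastic games.

The PSPACE lower bounds of [5] use several reductions, starting from the emptiness problem for one-letter alternating automata [8, 9]. Our single reduction adapts the encoding of machine configurations used by Jančar and Sawa [9]. The sure-mode characterizations and Section 5 follow the ideas of [5], and are included to make the classification self-contained.

## 2. Markov Decision Processes and Synchronizing Properties

An MDP $\mathcal M=\langle Q,A,\delta\rangle$ has finite nonempty sets $Q$ of states and $A$ of actions. For each state $q$ and action $a$, it has a distribution $\delta(q,a)$ over $Q$, whose support is denoted $\mathrm{post}(q,a)$. Let $\eta$ be the least positive transition probability, and write $\overline X=Q\setminus X$.

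A *strategy* assigns a distribution over actions to every finite path. It is *pure* if it never randomizes, and *memoryless* if it depends only on the last state. We fix an initial distribution $d_0$ and write $\mathcal M^\alpha_n$ for the distribution of the state at time $n$ under strategy $\alpha$.

After any finite path, the continuation of a strategy is a strategy from the last state of that path. So a bound that holds for all strategies from a state also holds conditionally on any path ending there.

### 2.1 Winning modes

For $T\subseteq Q$, let $\mathit{sum}_T(d)=\sum_{q\in T}d(q)=d(T)$ and $\mathit{max}_T(d)=\max_{q\in T}d(q)$. Given one of these functions $f$, put $x^\alpha_n=f(\mathcal M^\alpha_n)$. Table 2 defines winning from $d_0$. The *membership problem* is to decide, given $\mathcal M$, $d_0$, and $f$, whether the relevant condition holds.

| | Sure | Almost-sure | Limit-sure |
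|---|---|---|---|
| Always | $\exists\alpha$: $x_n^\alpha=1$ for all $n$ | $\exists\alpha$: $\inf_n x_n^\alpha=1$ | $\sup_\alpha\inf_n x_n^\alpha=1$ |
| Eventually | $\exists\alpha$: $x_n^\alpha=1$ for some $n$ | $\exists\alpha$: $\sup_n x_n^\alpha=1$ | $\sup_\alpha\sup_n x_n^\alpha=1$ |
| Weakly | $\exists\alpha$: $x_n^\alpha=1$ for infinitely many $n$ | $\exists\alpha$: $\limsup_n x_n^\alpha=1$ | $\sup_\alpha\limsup_n x_n^\alpha=1$ |
| Strongly | $\exists\alpha$: $x_n^\alpha=1$ for all large $n$ | $\exists\alpha$: $\liminf_n x_n^\alpha=1$ | $\sup_\alpha\liminf_n x_n^\alpha=1$ |

*Table 2. Synchronizing objectives and winning modes.*

For eventually and weakly synchronizing, in every mode, winning for $\mathit{max}_T$ is equivalent to winning for $\mathit{sum}_{\{q\}}$ for some $q\in T$, by the pigeonhole principle. In Sections 3 and 4 we therefore consider only $\mathit{sum}_T$, and speak of synchronizing *in $T$*.

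### 2.2 Predecessors and reachability

Let $\mathrm{Pre}(X)=\{q\mid \exists a:\mathrm{post}(q,a)\subseteq X\}$, and let $\mathrm{Pre}^n$ be its $n$-th iterate.

**Lemma 1.** *Let $X\subseteq Q$ and $n\ge0$.*

*(a) Some pure strategy leads from every state of $\mathrm{Pre}^n(X)$ to $X$ in exactly $n$ steps, with probability $1$.*

*(b) For all $\alpha$ and $m\geq 0$, we have $\mathcal M^\alpha_{m+n}(\overline X)\ge\eta^n\,\mathcal M^\alpha_m\big(\overline{\mathrm{Pre}^n(X)}\big)$.*

*Proof.* A state of $\mathrm{Pre}(X)$ has an action with all successors in $X$. From any other state, every action leads outside $X$ with probability at least $\eta$. This proves the case $n=1$, and induction gives the rest. ∎

In particular, for every fixed $n$,
$$\inf_\alpha \mathcal M^\alpha_n(\overline X)=0\iff \mathrm{Supp}(d_0)\subseteq \mathrm{Pre}^n(X).\tag{1}$$

We use the following classical facts about reaching a set of goal states in a finite MDP [1, 2, 10].

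- **(R1)** There is a pure memoryless strategy that maximizes the probability of reaching the goal from every state.
- **(R2)** The states where this maximum is $1$ can be computed in polynomial time. So can the states from which the goal can be reached *surely*, that is, on all paths. From the latter, a pure strategy reaches the goal in a bounded number of steps.

Let $\mathcal M\times[r]$ be $\mathcal M$ equipped with a counter that starts at $0$ and counts steps modulo $r$. Reaching $X\times\{0\}$ in this finite MDP means visiting $X$ in $\mathcal M$ at a time divisible by $r$.

## 3. Eventually Synchronizing

We define the set $W$ attached to a target and prove its two properties. These give the characterization of limit-sure eventually synchronizing, and they are all that Theorem 1 requires.

### 3.1 Gathering the probability mass

Fix $S\subseteq Q$. Let $r\ge1$ be least such that $\mathrm{Pre}^{r}(S)=\mathrm{Pre}^{2r}(S)$. Such an $r\le 2^{|Q|}$ exists: we have $\mathrm{Pre}^i(S)=\mathrm{Pre}^j(S)$ for some $0\le i<j\le2^{|Q|}$, and the multiple of $j-i$ in the interval $(i,j]$ qualifies. Put $R=\mathrm{Pre}^r(S)$. Then $\mathrm{Pre}^r(R)=R$, so
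$$R=\mathrm{Pre}^{kr}(S)\quad\text{for every }k\ge1.\tag{2}$$

A *hit* is a visit to $R$ at a time divisible by $r$, time $0$ included. Define
$$W=\{q\in Q\mid \text{from $q$, some strategy produces a hit with probability }1\}.$$
We write $r_S$ and $W_S$ when $S$ varies. Applying (R1) to $\mathcal M\times[r]$ gives:

- a pure strategy $\sigma$ that produces a hit with probability $1$ from every state of $W$;
- a number $\gamma>0$ such that, from every state outside $W$ and under every strategy, the probability of having no hit is at least $\gamma$.

*Example (from [5]).* Suppose $q_0$ moves to $q_0$ or $q_1$ with equal probability, and in $q_1$ the controller either waits or moves to $q_2$. For $S=\{q_2\}$ we get $r=1$ and $R=\{q_1\}$. If $q_2$ leads to a sink, then $W=\{q_0,q_1\}$, and mass can be gathered in $S$ only once. If $q_2$ leads back to $q_0$, then $S\subseteq W$, and the gathering can be repeated.

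The first lemma says that mass outside $W$ spoils all later synchronizations in the same phase.

**Lemma 2.** *There is a constant $c$ such that, for all strategies $\alpha$ and all $m<n$ with $m\equiv n \pmod r$,*
$$\mathcal M^\alpha_m(\overline W)\le c\,\mathcal M^\alpha_n(\overline S).$$

*Proof.* Condition on a path of length $m$ that ends outside $W$. With probability at least $\gamma$ its continuation has no hit. Since $n-r-m$ is a nonnegative multiple of $r$, the state at time $n-r$ is then outside $R$. Together with Lemma 1(b), this gives
$$\mathcal M^\alpha_n(\overline S)\ \ge\ \eta^r\,\mathcal M^\alpha_{n-r}(\overline R)\ \ge\ \eta^r\gamma\,\mathcal M^\alpha_m(\overline W).$$
Take $c=1/(\eta^r\gamma)$. ∎

The second lemma says that mass inside $W$ can be gathered without losing the remainder.

**Lemma 3.** *For every $\varepsilon>0$ there are $n\ge1$ and a pure strategy such that, from every state of $W$, the state at time $n$ is in $S$ with probability at least $1-\varepsilon$, and in $S\cup W$ with probability $1$.*

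*Proof.* Choose $n=kr$ so large that, from every state of $W$, the strategy $\sigma$ produces a hit before time $n$ with probability at least $1-\varepsilon$. Follow $\sigma$ until the first hit. If it occurs at time $jr<n$, the current state lies in $R=\mathrm{Pre}^{(k-j)r}(S)$ by (2). Switch to the strategy of Lemma 1(a), which arrives in $S$ exactly at time $n$.

It remains to consider a path of length $n$ that has positive probability and no hit before time $n$. This path has followed $\sigma$ throughout, so conditionally on it, $\sigma$ still produces a hit with probability $1$. As $r$ divides $n$, its last state belongs to $W$. ∎

### 3.2 Sure and limit-sure eventually synchronizing

**Lemma 4.** *The MDP is sure eventually synchronizing in $T$ if and only if $\mathrm{Supp}(d_0)\subseteq\mathrm{Pre}^n(T)$ for some $n$. It is limit-sure eventually synchronizing in $T$ if and only if it is sure eventually synchronizing in $T$, or $\mathrm{Supp}(d_0)\subseteq\mathrm{Pre}^h(W_T)$ for some $h<r_T$.*

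*Proof.* The first statement follows from Lemma 1. In the second, sufficiency follows from Lemma 1(a) and Lemma 3 with $S=T$.

For necessity, there is a residue $h<r_T$ such that $\mathcal M^\alpha_n(\overline T)$ has infimum $0$ over all $\alpha$ and all $n\equiv h\pmod{r_T}$. If the infimum is already $0$ for $n=h$, then (1) gives sure winning. Otherwise it is $0$ over $n>h$. Lemma 2 then gives $\inf_\alpha\mathcal M^\alpha_h(\overline{W_T})=0$, and (1) applies again. ∎

## 4. Weakly Synchronizing

We prove the main theorem, and then obtain the complexity of both eventually and weakly synchronizing.

### 4.1 Limit-sure and almost-sure weakly synchronizing

**Theorem 1.** *For every MDP, initial distribution $d_0$, and target $T$, the following are equivalent:*

1. *the MDP is limit-sure weakly synchronizing in $T$;*
2. *there are $S\subseteq T$ and $h<r_S$ such that $S\subseteq W_S$ and $\mathrm{Supp}(d_0)\subseteq \mathrm{Pre}^h(W_S)$;*
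3. *the MDP is almost-sure weakly synchronizing in $T$, with a pure strategy.*

*Proof.* $(1\Rightarrow2)$ Choose $S\subseteq T$ minimal under inclusion such that the MDP is limit-sure weakly synchronizing in $S$ from $d_0$. Let $r$, $W$, and $c$ be as in Section 3.1. There are finitely many residues modulo $r$, so one residue $h<r$ has the following property: for every $\varepsilon>0$, some strategy $\alpha$ satisfies
$$\mathcal M^\alpha_n(\overline S)\le\varepsilon\quad\text{for infinitely many }n\equiv h\pmod r.\tag{3}$$
Every time $m\equiv h$ precedes such an $n$, so Lemma 2 gives
$$\mathcal M^\alpha_m(\overline W)\le c\,\varepsilon\quad\text{for all }m\equiv h\pmod r.\tag{4}$$
By (3) and (4), the mass outside $S\cap W$ is at most $(1+c)\varepsilon$ infinitely often. Since $c$ does not depend on $\varepsilon$, the MDP is limit-sure weakly synchronizing in $S\cap W$. Minimality yields $S\subseteq W$.

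Taking $m=h$ in (4) and applying (1) yields $\mathrm{Supp}(d_0)\subseteq\mathrm{Pre}^h(W)$.

$(2\Rightarrow3)$ Move all the mass into $W=W_S$ by Lemma 1(a). Then play in rounds $j=1,2,\dots$, where round $j$ runs the strategy of Lemma 3 with $\varepsilon=1/j$ for its $n\geq 1$ steps. A round that starts with all the mass in $W$ ends with all the mass in $S\cup W=W$, so the next round can begin. At the end of round $j$, the mass in $S\subseteq T$ is at least $1-1/j$. Hence this pure strategy satisfies $\limsup_n\mathcal M^\alpha_n(T)=1$.

$(3\Rightarrow1)$ This holds by definition. ∎

### 4.2 Complexity

We first characterize the sure mode and show how to compute $W$. We then give the lower bound.

**Lemma 5.** *The MDP is sure weakly synchronizing in $T$ if and only if there are $S\subseteq T$, $m\ge0$, and $n\ge1$ with $\mathrm{Supp}(d_0)\subseteq\mathrm{Pre}^m(S)$ and $S\subseteq\mathrm{Pre}^n(S)$.*

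*Proof.* Under a sure winning strategy, some $S\subseteq T$ is the support of the distribution at two times $m<m+n$. Lemma 1(b) gives both inclusions. Conversely, use Lemma 1(a) to reach $S$ and to return there every $n$ steps. ∎

The next lemma applies the usual fixpoint test for almost-sure reachability [2] to blocks of $r$ steps.

**Lemma 6.** *Given $S$, the set $W_S$ can be computed in polynomial space.*

*Proof.* The number $r\le2^{|Q|}$ and the set $R$ are found by iterating $\mathrm{Pre}$ with binary counters. For $Y\subseteq Q$, put $Y_0=Y$, $X_0=Y\cap R$, and
$$Y_{i+1}=\mathrm{Pre}(Y_i),\qquad X_{i+1}=\{q\mid\exists a:\ \mathrm{post}(q,a)\subseteq Y_i\ \text{ and }\ \mathrm{post}(q,a)\cap X_i\ne\emptyset\}.$$
By induction, $q\in X_i$ if and only if some strategy from $q$ is, at time $i$, in $Y$ with probability $1$ and in $R$ with positive probability. Call $Y$ *good* if $Y\subseteq\bigcup_{k\ge1}X_{kr}$. We claim that $W$ is the union of the good sets.

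Let $Y$ be good. Fix a witnessing strategy for each state of $Y$, and play these strategies in succession. Each lasts a multiple of $r$ steps and ends in $Y$. Each also ends with a hit with probability at least some fixed positive constant. A hit therefore occurs almost surely, and $Y\subseteq W$.

Conversely, $W$ is good. From $q\in W$, follow $\sigma$ until the first hit, and then return to $R=\mathrm{Pre}^r(R)$ every $r$ steps. As in Lemma 3, at time $kr$ all the mass lies in $R\cup W=W$. For large $k$, some of it lies in $R$.

Each pair $(Y_{kr},X_{kr})$ determines the next, so it suffices to inspect $1\le k\le4^{|Q|}$. Thus all sets $Y$ can be tested in turn in polynomial space. ∎

**Lemma 7.** *For every language $L$ in PSPACE, one can map each word $w$ in polynomial time to an MDP with an initial state $q_{\rm init}$ and a target $\{t\}$ such that:*

- *if $w\in L$, the MDP is sure weakly synchronizing in $\{t\}$;*
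- *if $w\notin L$, it is not limit-sure eventually synchronizing in $\{t\}$.*

*Proof.* Take a deterministic one-tape machine for $L$ that stays within cells $0,\dots,s-1$, with $s$ polynomial in $|w|$, and always halts with its head on cell $0$. Write its configurations as words of length $s$ over an alphabet $\Gamma$, tagging the scanned symbol with the control state. Let $C_0,\dots,C_m$ be the run on $w$. There is a local rule $g:\Gamma^3\to\Gamma$ such that, with positions read modulo $s$,
$$C_{j+1}(i)=g\big(C_j(i-1),\,C_j(i),\,C_j(i+1)\big)\qquad(j<m).$$

The states of the MDP are $q_{\rm init}$, $t$, an absorbing state $\bot$, and the pairs $(i,x)\in\mathbb Z_s\times\Gamma$. We identify a configuration $C$ with the set $\{(i,C(i))\mid i\in\mathbb Z_s\}$. Each of the following moves is a separate action, leading to the uniform distribution over the indicated set:

- from $(i,g(x,y,z))$ to $\{(i-1,x),(i,y),(i+1,z),(0,e)\}$, for all $i$ and all $x,y,z,e\in\Gamma$ such that $e$ is not tagged with a halting state;
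- from each state of $C_0$ to $\{t\}$;
- from $t$ and from $q_{\rm init}$ to $\{(0,e)\}$, for each $e$ tagged with the accepting state.

All other transitions lead to $\bot$. A configuration contains exactly one symbol per cell, so
$$\mathrm{Pre}(\{t\})=C_0,\qquad \mathrm{Pre}(C_j)=C_{j+1}\ \ (j<m),\qquad \mathrm{Pre}(C_m)=\begin{cases}\{t,q_{\rm init}\}&\text{if }w\in L,\\ \emptyset&\text{otherwise.}\end{cases}$$

If $w\in L$, then Lemma 5 applies with $S=\{t\}$. Otherwise no set $\mathrm{Pre}^n(\{t\})$ contains $q_{\rm init}$, and these sets are eventually empty. By (2), $R$ is then empty for $S=\{t\}$, and so is $W$. Lemma 4 excludes limit-sure winning. ∎

**Theorem 2.** *For eventually and weakly synchronizing, in each of the three winning modes, the membership problem is PSPACE-complete, even for a singleton target. Pure strategies suffice.*

*Proof.* A sequence in $[0,1]$ has supremum $1$ exactly when it contains $1$ or has limit superior $1$. So almost-sure eventually synchronizing holds if and only if sure eventually or almost-sure weakly synchronizing holds.

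The other five cases are characterized by Lemma 4, Lemma 5, and Theorem 1, whose proofs give pure strategies. These characterizations quantify over subsets of $Q$ and over exponents of $\mathrm{Pre}$. The exponents can be bounded by $2^{|Q|}$, since there are only that many subsets. By Lemma 6, all the conditions can be checked in polynomial space.

Each of the six properties follows from sure weakly synchronizing and implies limit-sure eventually synchronizing. Lemma 7 therefore shows that all six are PSPACE-hard. ∎

## 5. Always and Strongly Synchronizing

These objectives reduce to ordinary safety and reachability. Let $N=|Q|$. By (R1), a goal that can be reached with probability arbitrarily close to $1$ can be reached with probability $1$. So, for reachability from $d_0$, the limit-sure and almost-sure modes are the same.

### 5.1 With function $\mathit{sum}$

Define the decreasing sequence $K_0=T$, $K_{i+1}=T\cap\mathrm{Pre}(K_i)$, and let $K=K_N$. Then $K=T\cap\mathrm{Pre}(K)$, so from $K$ a pure strategy stays in $K\subseteq T$ forever.

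**Lemma 8.** *For $\mathit{sum}_T$, in each mode, always synchronizing holds if and only if $\mathrm{Supp}(d_0)\subseteq K$. Strongly synchronizing holds if and only if $K$ can be reached in that mode.*

*Proof.* By induction, from a state outside $K_i$, every strategy visits $\overline T$ within $i$ steps with probability at least $\eta^i$. Hence
$$\eta^N\mathcal M^\alpha_n(\overline K)\le\sum_{i=0}^N\mathcal M^\alpha_{n+i}(\overline T).$$
If the mass outside $T$ is at most $\varepsilon$ from time $n$ on, it follows that $\mathcal M^\alpha_n(\overline K)\le(N+1)\eta^{-N}\varepsilon$. This proves necessity: take $n=0$ for always synchronizing, and take $\varepsilon=0$ in the sure mode and $\varepsilon\to0$ in the others.

For sufficiency, reach $K$ and stay there. The mass in $K$ tends to $1$, and in the sure mode it equals $1$ after a bounded number of steps. ∎

### 5.2 With function $\mathit{max}$

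Let $D$ be the graph on $T$ with an edge from $p$ to $p'$ whenever $p\in\mathrm{Pre}(\{p'\})$.

**Lemma 9.** *For $\mathit{max}_T$, in each mode, always synchronizing holds if and only if $d_0$ is concentrated on a state from which $D$ has an infinite path. Strongly synchronizing holds if and only if, for some $p\in T$ and $1\le\ell\le N$, the graph $D$ has a closed walk of length $\ell$ through $p$, and $(p,0)$ can be reached in that mode in $\mathcal M\times[\ell]$.*

*Proof.* Let $0\le\varepsilon<\eta/2$. Suppose that at every time $n\ge n_0$, some $p_n\in T$ carries mass at least $1-\varepsilon$. If $p_n\notin\mathrm{Pre}(\{p_{n+1}\})$, then Lemma 1(b) gives $\varepsilon\ge\eta(1-\varepsilon)>\eta/2$, a contradiction. So $p_{n_0}p_{n_0+1}\cdots$ is a path in $D$.

For always synchronizing, $n_0=0$. Taking $\varepsilon$ below every positive value of $d_0$ forces $d_0(p_0)=1$. Conversely, following an infinite path of $D$ is sure winning.

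For strongly synchronizing, we have $p_i=p_{i+\ell}$ for some $i\ge n_0$ and $1\le\ell\le N$. One of the times $i,\dots,i+\ell-1$, say $n$, is divisible by $\ell$. Then $p=p_n$ lies on a closed walk of length $\ell$, and $(p,0)$ is reached with probability at least $1-\varepsilon$. In the sure mode take $\varepsilon=0$. In the other modes, one of the finitely many pairs $(p,\ell)$ works for arbitrarily small $\varepsilon$.

Conversely, reach $(p,0)$ and then repeat the closed walk forever. At any given time, all the mass that has started the walk is in the same state of $T$. This mass tends to $1$, and in the sure mode it equals $1$ after a bounded number of steps. ∎

**Theorem 3.** *For always and strongly synchronizing, in each winning mode, the membership problem is PTIME-complete, and pure strategies suffice. All three modes coincide for always synchronizing. The almost-sure and limit-sure modes coincide for strongly synchronizing.*

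*Proof.* Everything except hardness follows from Lemmas 8 and 9 with (R1) and (R2), since there are at most $N^2$ pairs $(p,\ell)$.

For hardness we reduce from the monotone circuit value problem, which is PTIME-complete [7]. The states are the gates, and the output gate is initial. At an OR gate the controller chooses one of the two inputs. At an AND gate an input is chosen uniformly at random. The constants true and false are absorbing states $\top$ and $\bot$.

If the circuit is true, some strategy reaches $\top$ surely. Otherwise, every strategy has mass at least $2^{-N}$ in $\bot$ from time $N$ on. Use $\mathit{sum}_{Q\setminus\{\bot\}}$ for always synchronizing, and the target $\{\top\}$ for strongly synchronizing. ∎

## 6. Conclusion

The set $W_S$ governs both limit-sure objectives of Sections 3 and 4. Moving all the mass into $W_S$ allows one approximate synchronization in $S$. If in addition $S\subseteq W_S$, it allows infinitely many, with error tending to $0$. A minimal winning target for weakly synchronizing always has this property, which is why the limit-sure and almost-sure modes coincide.

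The argument relies on there being a single controller, who fixes the length of each round in advance. A natural question is whether minimal targets also help with the limit-sure mode in the stochastic games of [3].
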